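\documentclass[a4paper, reqno, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leta}{{{}^{L}\eta}}
\newcommand{\LH}{{{}^{L}H}}

\title{A Short Proof of the Characterization of the Supercuspidal Local Langlands Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The local Langlands correspondence for a reductive group $G$ over a $p$-adic field $F$ is expected to have a long list of properties, and it is a basic problem to decide which of them determine it (see \cite[Question 2.1]{KalICM}). For $\GL_n$ an answer in terms of $\epsilon$-factors of pairs was given by Henniart \cite{Henniart}. For quasi-split classical groups the correspondence is tied to that for $\GL_n$ by twisted endoscopy (see \cite{Arthur} and \cite{Mok}). A different answer for $\GL_n$ is due to Scholze \cite{Scholze}. It uses trace identities for certain test functions, and a conjectural form of these identities for other groups was proposed in \cite{ScholzeShin}.

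In \cite[Theorem 3.1]{BMY}, Bertoloni Meli and Youcis showed that these \emph{Scholze--Shin equations}, together with the usual endoscopic desiderata, characterize the correspondence on supercuspidal parameters for a class of groups which they call good. Their proof, the only one we know of, compares two correspondences by induction over endoscopic groups. Its main difficulty is to show that a singleton packet of the first correspondence cannot lie inside a larger packet of the second. They settle this by proving that packets are \emph{atomically stable} \cite[\S4]{BMY}, following an argument of Hiraga. That argument uses Harish-Chandra's regularity theorem, Kazhdan's theorem on the restriction of characters to the elliptic set \cite{Kazhdan}, the pointwise form of the endoscopic character identities, and a cancellation of transfer factors over an elliptic stable class.

The goal of this article is to prove the same theorem, with the same hypotheses, without atomic stability or any of these four ingredients. The idea is to treat the larger packets first. By induction, the two correspondences have the same $s$-twisted characters for all $s\neq 1$. Summing over $s$ and comparing one coefficient shows that they have the same stable character as soon as the component group is non-trivial. So every non-singleton packet of the second correspondence is already a packet of the first. Since packets are disjoint, it cannot contain a singleton packet of the first, and the difficulty disappears. The only harmonic analysis that we use, beyond what is needed to state the axioms, is the linear independence of characters.

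\subsection*{Acknowledgements}

The theorem, its axioms, the induction over endoscopic groups, and the use of the Scholze--Shin equations in Lemma \ref{singlelem} all come from \cite{BMY}. Non-singleton packets are also handled there by passing to proper endoscopic groups, although by a different computation. The principle that stable characters on all endoscopic groups determine the correspondence, with which \S\ref{proofsec} begins, is well known (see e.g.\ \cite[\S4.4]{KalDC}). A related division into singleton and non-singleton packets appears in Oi's comparison of the packets of Kaletha and Arthur \cite[Theorem 12.11]{Oi}. Lemma \ref{endolem} is standard. What we add is the use of identity \eqref{key}, and the observation that this order of argument makes atomic stability unnecessary. References to \cite{BMY} are to its arXiv text.

\section{Notation}\label{notation}

Let $F$ be a $p$-adic field, with absolute Galois group $\Gamma_F$ and Weil group $W_F$. Let $H$ be a connected reductive group over $F$, with dual group $\wh{H}$ and $L$-group $\LH=\wh{H}\rtimes W_F$. We fix Haar measures throughout. We write $\ms{H}(X)$ for the locally constant compactly supported complex functions on $X$, and $\Theta_\pi$ for the distribution character of an irreducible smooth representation $\pi$ of $H(F)$. Such representations are always taken up to isomorphism.

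An \emph{$L$-parameter} is a continuous homomorphism $\psi:W_F\to\LH$ over $W_F$ with semisimple values (see \cite[\S8.2]{Borel}). Here semisimplicity is tested in $\wh{H}\rtimes\Gal(E/F)$ for a finite Galois splitting field $E$, or equivalently by the adjoint action on the Lie algebra of $\wh{H}$. We write $\psi_1\sim\psi_2$ for conjugacy under $\wh{H}$, and $C_\psi$ for the centralizer of $\psi(W_F)$ in $\wh{H}$. Note that
\begin{equation}\label{center}
C_\psi\cap Z(\wh{H})=Z(\wh{H})^{\Gamma_F}.
\end{equation}
The parameter $\psi$ is \emph{supercuspidal} if its image lies in no proper Levi subgroup of $\LH$. By \cite[\S10.3.1]{KotCusp} this is equivalent to $C_\psi^\circ\subset Z(\wh{H})^{\Gamma_F}$. In that case the group $\ov{C_\psi}:=C_\psi/Z(\wh{H})^{\Gamma_F}$ is finite.

An \emph{elliptic endoscopic datum} $(H',s,\eta)$ of $H$ consists of a quasi-split group $H'$, an element $s\in Z(\wh{H'})^{\Gamma_F}$, and an isomorphism $\eta$ of $\wh{H'}$ onto $Z_{\wh{H}}(\eta(s))^\circ$, subject to two conditions: the $\wh{H}$-conjugacy class of $\eta$ is $\Gamma_F$-stable, and $\eta$ maps $(Z(\wh{H'})^{\Gamma_F})^\circ$ into $Z(\wh{H})$. We identify $s$ with $\eta(s)$. An \emph{extended} datum $(H',s,\Leta)$ comes in addition with an extension of $\eta$ to an $L$-homomorphism $\Leta:{}^LH'\to\LH$. The \emph{elliptic hyperendoscopic groups} of $H$ are the groups reached from $H$ by a finite non-empty chain of extended elliptic endoscopic data.

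We will use the following two classical facts.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(F1)}] The characters $\Theta_\pi$ of the irreducible smooth representations of $H(F)$ are linearly independent (see \cite[\S2]{BZ}).
\item[\textbf{(F2)}] Two semisimple finite-dimensional complex representations of a group which have the same trace are isomorphic (see \cite[\S20]{Bourbaki}).
\end{itemize}
By \textbf{(F1)} we may speak of the \emph{coefficient} of $\Theta_\pi$ in a finite linear combination of characters.

\section{Statement of main result}

We recall the setting of \cite[\S3]{BMY}. Let $G^\ast$ be a quasi-split connected reductive group over $F$. Let $(G,z_\iso)$ be an extended pure inner twist of $G^\ast$ (see \cite[\S2.5]{KalLLC}), and let $\chi_{z_\iso}$ be the character of $Z(\wh{G})^{\Gamma_F}$ attached to $z_\iso$ by the Kottwitz map. The groups $G$ and $G^\ast$ have the same $L$-group, the same supercuspidal parameters, and the same endoscopic data. Let $\E$ be the collection of their elliptic hyperendoscopic groups. It contains $G^\ast$, and it contains $H'$ whenever $(H',s,\Leta)$ is an extended elliptic endoscopic datum of a member of $\E$. As in loc.\ cit., the following is a standing assumption.
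\begin{itemize}[leftmargin=4em]
\item[\textbf{(Ext)}] Every elliptic endoscopic datum of every $H\in\E$ can be extended.
\end{itemize}

A \emph{supercuspidal local Langlands correspondence} $\Pi$ for $G^\ast$ attaches, to each $H\in\E$ and each equivalence class of supercuspidal parameters $\psi$ of $H$, a set $\Pi_H(\psi)$ of irreducible supercuspidal representations of $H(F)$, called a \emph{packet}. The following data and conditions are required.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(Dis)}] Inequivalent parameters of $H$ have disjoint packets.
\item[\textbf{(Bij)}] Each Whittaker datum $\mf{w}$ of $H$ comes with a bijection $\iota_{\mf{w}}:\Pi_H(\psi)\to\Irr(\ov{C_\psi})$. For $s$ in $C_\psi$ or $\ov{C_\psi}$ we put
\begin{equation}\label{twisted}
\langle\pi,s\rangle_{\mf{w}}:=\tr(s\mid\iota_{\mf{w}}(\pi)),\qquad
\Theta^s_\psi:=\sum_{\pi\in\Pi_H(\psi)}\langle\pi,s\rangle_{\mf{w}}\,\Theta_\pi .
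\end{equation}
\item[\textbf{(St)}] The distribution $S\Theta_\psi:=\sum_\pi\langle\pi,1\rangle_{\mf{w}}\Theta_\pi$ is stable and independent of $\mf{w}$.
\item[\textbf{(ECI)}] If $(H',s,\Leta)$ is an extended elliptic endoscopic datum of $H$ and $\psi=\Leta\circ\psi'$, then
\begin{equation}
S\Theta_{\psi'}(h^{H'})=\Theta^s_\psi(h)\qquad\text{for all }h\in\ms{H}(H(F)).
\end{equation}
Here $h^{H'}$ is a transfer of $h$, for the transfer factor normalized by $\mf{w}$ (see \cite[\S1.3]{KalLLC}).
\end{itemize}

A \emph{supercuspidal local Langlands correspondence} for $(G,z_\iso)$ consists of one for $G^\ast$ together with a set $\Pi_{(G,z_\iso)}(\psi)$ of irreducible supercuspidal representations of $G(F)$ for each supercuspidal parameter $\psi$ of $G$. Two further conditions are imposed.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(Bij')}] Each Whittaker datum $\mf{w}$ of $G^\ast$ comes with a bijection $\iota_{\mf{w}}$ from $\Pi_{(G,z_\iso)}(\psi)$ to the set of classes of irreducible algebraic representations of $C_\psi$ on which $Z(\wh{G})^{\Gamma_F}$ acts by $\chi_{z_\iso}$. For $s\in C_\psi$ we define $\Theta^s_\psi$ as in \eqref{twisted}.
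\item[\textbf{(ECI')}] If $(H',s,\Leta)$ is an extended elliptic endoscopic datum of $G$ and $\psi=\Leta\circ\psi'$, then
\begin{equation}
S\Theta_{\psi'}(h^{H'})=e(G)\,\Theta^s_\psi(h)\qquad\text{for all }h\in\ms{H}(G(F)).
\end{equation}
Here $e(G)$ is the Kottwitz sign, and the transfer is normalized by $\mf{w}$ and $z_\iso$.
\end{itemize}
In the display of \textbf{(ECI')} in \cite{BMY} the symbols $S\Theta$ and $\Theta^s$ are interchanged. This is a misprint: the identity used in \cite[\S5]{BMY} is the usual one written above (cf.\ \cite[Conjecture F]{KalLLC}). The sign $e(G)$ is omitted there, and our proof is the same with or without it.

A representation of $H(F)$ is \emph{$\Pi_H$-accessible} if it lies in some $\Pi_H(\psi)$. For a dominant cocharacter $\mu$ of $H_{\ov{F}}$ with reflex field $E_\mu$, let $r_{-\mu}$ be the representation of $\wh{H}\rtimes W_{E_\mu}$ defined in \cite[\S2.1]{KotTOO}. Put $\chi_\mu:=|\cdot|^{-\langle\rho,\mu\rangle}$, where $\rho$ is half the sum of the positive roots. The group $G$ is \emph{good} if each $H\in\E$ has a set $S^H$ of dominant cocharacters which is \emph{sufficient} in the following sense.
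\begin{itemize}[leftmargin=4em]
\item[\textbf{(Mu)}] If $\psi_1,\psi_2$ are supercuspidal parameters of $H$ and $r_{-\mu}\circ\psi_1\cong r_{-\mu}\circ\psi_2$ for all $\mu\in S^H$, then $\psi_1\sim\psi_2$.
\end{itemize}
A \emph{Scholze--Shin datum} specifies, for each $H\in\E$, a compact open subgroup $K^H\subset H(F)$, a sufficient set $S^H$, and functions $f^\mu_{\tau,h}\in\ms{H}(H(F))$ indexed by $\mu\in S^H$, $\tau\in W_{E_\mu}$ and $h\in\ms{H}(K^H)$. The \emph{Scholze--Shin equations} for this datum are the following.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(SS)}] For all $H$, $\mu$, $\tau$, $h$ as above and all supercuspidal parameters $\psi$ of $H$,
\begin{equation}
S\Theta_\psi(f^\mu_{\tau,h})=\tr\bigl(\tau\mid(r_{-\mu}\circ\psi)\otimes\chi_\mu\bigr)\,S\Theta_\psi(h).
\end{equation}
\end{itemize}

We can now state the result.

\begin{thm}[{\cite[Theorem 3.1]{BMY}}]\label{main}
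Let $G$ be good, and let $\Pi^1$ and $\Pi^2$ be supercuspidal local Langlands correspondences for $(G,z_\iso)$. Assume that:
\begin{enumerate}
\item for each $H\in\E$, every $\Pi^1_H$-accessible representation is $\Pi^2_H$-accessible;
\item $\Pi^1$ and $\Pi^2$ satisfy \textbf{\emph{(SS)}} for a common Scholze--Shin datum.
\end{enumerate}
Then, on $(G,z_\iso)$ and on each $H\in\E$, we have $\Pi^1(\psi)=\Pi^2(\psi)$ and $\iota^1_{\mf{w}}=\iota^2_{\mf{w}}$ for every supercuspidal parameter $\psi$ and every Whittaker datum $\mf{w}$.
\end{thm}

\section{Endoscopic data attached to a parameter}

To apply \textbf{(ECI)} we need the usual passage from a pair $(\psi,s)$ to an endoscopic datum. It is quoted in \cite[\S5]{BMY} for the same purpose, and we include a proof only for completeness.

\begin{lem}\label{endolem}
Let $H$ be $G$ or a member of $\E$, let $\psi$ be a supercuspidal parameter of $H$, and let $s\in C_\psi$. Then there are an extended elliptic endoscopic datum $(H',s,\Leta)$ of $H$ and a supercuspidal parameter $\psi'$ of $H'$ with $\psi=\Leta\circ\psi'$. We have $H'\in\E$, and if $s$ is non-trivial in $\ov{C_\psi}$ then $\dim H'<\dim H$.
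\end{lem}

\begin{proof}
The statement for $G$ is the statement for $G^\ast$, so let $H\in\E$. A power of $s$ is central, so $s$ lies in a maximal torus $T$ of $\wh{H}$. The group $M:=Z_{\wh{H}}(s)^\circ$ is therefore reductive and contains $T$. In particular $s\in Z(M)$ and $Z_{\wh{H}}(M)\subset T\subset M$.

Conjugation by $\psi$ defines a homomorphism $W_F\to\mathrm{Out}(M)$. If $E$ splits $H$, then $W_E$ acts through a continuous homomorphism to the finite group $Z_{\wh{H}}(s)/M$. So the outer action factors through a finite quotient of $\Gamma_F$. It thus defines a quasi-split group $H'$ and an isomorphism $\eta:\wh{H'}\to M$ such that, for $w\in W_F$, the automorphisms $\eta\circ w\circ\eta^{-1}$ and $\Ad(\psi(w))|_M$ differ by an inner automorphism of $M$. It follows that the $\wh{H}$-conjugacy class of $\eta$ is $\Gamma_F$-stable and that
\begin{equation}
\eta\bigl(Z(\wh{H'})^{\Gamma_F}\bigr)=Z(M)\cap C_\psi .
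\end{equation}
This group contains $s$, and its identity component lies in $C_\psi^\circ\subset Z(\wh{H})$. Hence $(H',s,\eta)$ is an elliptic endoscopic datum. By \textbf{(Ext)} it has an extension $\Leta$, and so $H'\in\E$.

The element $x_w:=\psi(w)\,\Leta(1\rtimes w)^{-1}$ of $\wh{H}$ acts on $M$ by an inner automorphism, so it lies in $M\cdot Z_{\wh{H}}(M)=M$. Put $\psi'(w):=\eta^{-1}(x_w)\rtimes w$. Then $\psi'$ is continuous and $\Leta\circ\psi'=\psi$, and $\psi'$ is a homomorphism because $\Leta$ is injective. Its values are semisimple, since $\psi'(w)$ acts on $\mathrm{Lie}(\wh{H'})$ as $\psi(w)$ acts on $\mathrm{Lie}(M)$. Moreover $\eta(C_{\psi'}^\circ)\subset C_\psi^\circ\subset Z(\wh{H})$, so $C_{\psi'}^\circ$ is central in $\wh{H'}$, and $\psi'$ is supercuspidal by \eqref{center}.

Finally, if $s$ is non-trivial in $\ov{C_\psi}$, then $s\notin Z(\wh{H})$ by \eqref{center}. Thus $M\neq\wh{H}$ and $\dim H'=\dim M<\dim H$.
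\end{proof}

\section{Proof of main result}\label{proofsec}

We keep the hypotheses of Theorem \ref{main}, and mark the objects attached to $\Pi^i$ with a superscript $i$. Let $(H',\psi')$ be attached to $(\psi,s)$ by Lemma \ref{endolem}. The transfer $h^{H'}$ does not depend on $i$. So \textbf{(ECI)}, or \textbf{(ECI')} in the case of $(G,z_\iso)$, gives for every Whittaker datum the implication
\begin{equation}\label{transfer}
S\Theta^1_{\psi'}=S\Theta^2_{\psi'}\quad\Longrightarrow\quad\Theta^{1,s}_\psi=\Theta^{2,s}_\psi .
\end{equation}

This reduces the theorem to proving, for each $H\in\E$, that
\begin{equation}\label{goal}
S\Theta^1_\psi=S\Theta^2_\psi\quad\text{for all supercuspidal parameters }\psi\text{ of }H.
\end{equation}
Indeed, \eqref{goal} and \eqref{transfer} give $\Theta^{1,s}_\psi=\Theta^{2,s}_\psi$ for all $\psi$, $s$ and $\mf{w}$, both on $(G,z_\iso)$ and on the members of $\E$. As a function of $s$, the coefficient of $\Theta_\pi$ in $\Theta^{i,s}_\psi$ is the character of $\iota^i_{\mf{w}}(\pi)$ if $\pi\in\Pi^i(\psi)$, and is zero otherwise. Taking $s=1$ shows that $\Pi^1(\psi)=\Pi^2(\psi)$. Letting $s$ vary shows, by \textbf{(F2)}, that $\iota^1_{\mf{w}}=\iota^2_{\mf{w}}$.

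The Scholze--Shin equations enter only through the next lemma. Unlike \cite[Lemma 5.1]{BMY}, it assumes that \emph{both} packets are singletons.

\begin{lem}\label{singlelem}
Let $H\in\E$ and suppose that $\Pi^1_H(\psi_1)=\{\pi\}=\Pi^2_H(\psi_2)$. Then $\psi_1\sim\psi_2$.
\end{lem}

\begin{proof}
By \textbf{(Bij)} both groups $\ov{C_{\psi_i}}$ are trivial, so $S\Theta^i_{\psi_i}=\Theta_\pi$. Let $h$ be the characteristic function of an open subgroup of $K^H$ which fixes a non-zero vector of $\pi$. Then $\Theta_\pi(h)\neq0$, and for $\mu\in S^H$ and $\tau\in W_{E_\mu}$ condition \textbf{(SS)} reads
\begin{equation}
\chi_\mu(\tau)\tr(\tau\mid r_{-\mu}\circ\psi_i)=\Theta_\pi(f^\mu_{\tau,h})/\Theta_\pi(h).
\end{equation}
The right side does not depend on $i$. Each $r_{-\mu}\circ\psi_i$ is semisimple: inertia has finite image, so a Frobenius element, which acts semisimply, generates a subgroup of finite index in the image. Hence $r_{-\mu}\circ\psi_1\cong r_{-\mu}\circ\psi_2$ by \textbf{(F2)}, and \textbf{(Mu)} applies.
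\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal} by induction on $\dim H$. Let $H\in\E$, and assume \eqref{goal} for all members of $\E$ of smaller dimension (a vacuous assumption if there are none). Fix a Whittaker datum $\mf{w}$ of $H$. Let $\psi$ be a supercuspidal parameter of $H$, and put $n:=|\ov{C_\psi}|$.

\medskip
\emph{Case 1: $n>1$.} Let $\pi_i\in\Pi^i_H(\psi)$ be the member which $\iota^i_{\mf{w}}$ sends to the trivial representation. A non-trivial irreducible character of $\ov{C_\psi}$ sums to zero over the group, so
\begin{equation}\label{sum}
\sum_{s\in\ov{C_\psi}}\Theta^{i,s}_\psi=n\,\Theta_{\pi_i}\qquad(i=1,2).
\end{equation}
By Lemma \ref{endolem}, the induction hypothesis and \eqref{transfer}, the terms with $s\neq1$ do not depend on $i$. Subtracting the two equations gives
\begin{equation}\label{key}
S\Theta^1_\psi-S\Theta^2_\psi=n\,(\Theta_{\pi_1}-\Theta_{\pi_2}).
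\end{equation}
The coefficient of $\Theta_{\pi_1}$ is $1$ in $S\Theta^1_\psi$ and is non-negative in $S\Theta^2_\psi$, so it is at most $1$ on the left. If $\pi_1\neq\pi_2$ it would be $n>1$ on the right. Hence $\pi_1=\pi_2$, and \eqref{key} says that $S\Theta^1_\psi=S\Theta^2_\psi$. In particular $\Pi^1_H(\psi)=\Pi^2_H(\psi)$, by \textbf{(F1)}.

\medskip
\emph{Case 2: $n=1$.} Here $\Pi^1_H(\psi)=\{\pi\}$ for some $\pi$. By the first hypothesis of the theorem, $\pi\in\Pi^2_H(\psi_2)$ for some supercuspidal parameter $\psi_2$. Suppose that $\ov{C_{\psi_2}}$ is non-trivial. Then Case 1, applied to $\psi_2$, gives $\pi\in\Pi^1_H(\psi_2)$. By \textbf{(Dis)} we get $\psi_2\sim\psi$, which is impossible because $\ov{C_\psi}$ is trivial. So $\ov{C_{\psi_2}}$ is trivial, and $\Pi^2_H(\psi_2)=\{\pi\}$. Lemma \ref{singlelem} now gives $\psi_2\sim\psi$, whence $S\Theta^2_\psi=\Theta_\pi=S\Theta^1_\psi$.
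\end{proof}

\section{Examples and Discussion of Assumptions}

Groups and correspondences satisfying \textbf{(Ext)}, \textbf{(Mu)} and \textbf{(SS)} are discussed in \cite[\S6]{BMY}. We add three comments on the proof.

\subsection{Recovering a packet from proper endoscopic groups}

Case 1 can be made explicit. Let $\Pi$ be a single correspondence, let $H\in\E$, and let $\psi$ be a supercuspidal parameter of $H$ with $n=|\ov{C_\psi}|>1$. Let $\pi_0$ be the member of $\Pi_H(\psi)$ attached to the trivial representation. By \eqref{sum},
\begin{equation}
U_\psi:=\sum_{s\neq1}\Theta^s_\psi=(n-1)\,\Theta_{\pi_0}-\sum_{\pi\in\Pi_H(\psi),\ \pi\neq\pi_0}\langle\pi,1\rangle_{\mf{w}}\,\Theta_\pi .
\end{equation}
By \textbf{(ECI)}, the distribution $U_\psi$ is a sum of transfers of stable characters from groups of smaller dimension. The packet is the set of representations occurring in $U_\psi$, and $\pi_0$ is the only one with a positive coefficient. The stable character is then $n\Theta_{\pi_0}-U_\psi$. For $n=2$ this is the familiar remark that a difference $\Theta_{\pi^+}-\Theta_{\pi^-}$ of distinct irreducible characters determines their sum.

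\subsection{Discussion of the axioms}

Condition \textbf{(St)} served only to make the left sides of \textbf{(ECI)} and \textbf{(ECI')} well defined. Of endoscopic transfer we used only that it is the same for the two correspondences. We never used that the members of a packet are supercuspidal. As in \cite{BMY}, conditions \textbf{(Mu)} and \textbf{(SS)} are needed only for parameters with $\ov{C_\psi}$ trivial, and the first hypothesis of Theorem \ref{main} is needed only for members of singleton packets.

\subsection{Discussion of atomic stability}

Atomic stability \cite[Propositions 4.1 and 4.2]{BMY} describes all stable combinations of the accessible characters of one correspondence. It is of independent interest, and we have neither used nor reproved it. In \cite{BMY} it is applied to show that a $\Pi^2_H$-accessible representation with stable character forms a packet by itself. For Theorem \ref{main} one needs this only for representations which already form a packet of $\Pi^1_H$, and for these it follows from Case 1 and \textbf{(Dis)}.

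\end{document}
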